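\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{On the existence of Buchsbaum complexes with $d$-linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk[\Delta]$ be a $d$-dimensional Buchsbaum Stanley--Reisner ring of codimension $c$ with a $d$-linear resolution.
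Its failure to be Cohen--Macaulay is measured by the single number $h=\dim_\kk \rH_{d-2}(\Delta;\kk)$.
Terai and Yoshida proved that $h\le \frac1d\binom{c+d-2}{d-1}$ and conjectured that every integer $h\ge0$ in this range occurs.
We prove this for all $c$ and $d$ and over every field, by an explicit construction.
It follows that a $(d-1)$-dimensional complex on $n>d$ vertices in which every vertex link is a hypertree on the remaining vertices exists if and only if $d$ divides $\binom{n-2}{d-1}$.
We also deduce Terai's conjecture on $h$-vectors of Buchsbaum complexes, in every dimension, when $h_{d-1}$ is a binomial coefficient $\binom{c+d-2}{d-1}$.
\end{abstract}

\maketitle

\section{Introduction}
We fix a field $\kk$, and all homology is reduced homology with coefficients in $\kk$.
The Stanley--Reisner ring of a simplicial complex $\Delta$ is written $\kk[\Delta]$, and $\mm$ is its graded maximal ideal.
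If $\Delta$ has $n$ vertices and dimension $d-1$, then $\kk[\Delta]$ has dimension $d$ and codimension $c=n-d$.

\subsection{Background}
By a theorem of Stanley, the $h$-vectors of Cohen--Macaulay complexes are exactly the \emph{$M$-vectors}, that is, the vectors counting the monomials of a finite order ideal by degree (\cite[Chapter~II]{S}).
Buchsbaum complexes are the pure complexes whose vertex links are Cohen--Macaulay, and they include all triangulated manifolds.
Strong restrictions on their face numbers and Betti numbers are known (\cite{T,NS}).
It is harder to show that these restrictions are sufficient, because an extremal complex must be extremal in the links of all its vertices at once.
Murai \cite{M} gave a complete answer for complexes of dimension two.

\subsection{Buchsbaum complexes with linear resolutions}
The ring $\kk[\Delta]$ has a \emph{$q$-linear resolution} if its defining ideal is generated in degree $q$ and has a linear minimal free resolution.
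Buchsbaum complexes with this property were studied by Hibi \cite{Hi}.
For $q\le d$, their only homology group that can be nonzero is $\rH_{q-2}(\Delta)$, which has the same dimension as $H^{q-1}_\mm(\kk[\Delta])$.
Terai and Yoshida bounded this dimension and proposed that their bound is the only restriction.

\begin{conj}[Terai--Yoshida \cite{TY}]\label{conj:TY}
Let $c\ge1$, $h\ge0$ and $2\le q\le d$ be integers.
A $d$-dimensional Buchsbaum Stanley--Reisner ring $\kk[\Delta]$ of codimension $c$ with a $q$-linear resolution and $\dim_\kk H_\mm^{q-1}(\kk[\Delta])=h$ exists if and only if
\[h\le \binom{c+q-2}{q-1}\Big/\binom{d}{q-1}.\]
\end{conj}

We are concerned with the case $q=d$. It is also the case of the following older conjecture in which $h_2,\dots,h_{d-1}$ are as large as $h_1$ allows.

\begin{conj}[Terai \cite{T}; see {\cite[Conjecture~2.1]{M}}]\label{conj:T}
An integer vector $(1,h_1,\dots,h_d)$ is the $h$-vector of a $(d-1)$-dimensional Buchsbaum complex $\Delta$ with $\rH_i(\Delta)=0$ for $i\le d-3$ if and only if $(1,h_1,\dots,h_{d-1},\max\{h_d,0\})$ is an $M$-vector and $h_d\ge -h_{d-1}/d$.
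\end{conj}

The ``only if'' parts of both conjectures were proved by their authors.
For $q=d$, Terai and Yoshida \cite{TY} settled the cases $c\le2$ and $d\le3$, the latter using complexes found by Hanano \cite{Ha}.
Conjecture~\ref{conj:T} was proved for $d=3$ in \cite{M}.

The same extremal problem appears in topological combinatorics.
A \emph{hypertree} of dimension $k$ on a set $W$ is a $k$-dimensional complex on $W$ which contains all subsets of size at most $k$ and has no homology (cf.~\cite{K}).
Abu-Fraiha and Meshulam \cite{AM} bounded the Betti numbers of complexes with highly connected links.
For vertex links their bound is that of Conjecture~\ref{conj:TY} with $q=d$, and it is attained exactly when all vertex links are hypertrees.
They showed that it is asymptotically sharp for fixed $d$, and for $d\le4$ they attained it for infinitely many $n$.

\subsection{Main Results}
We settle the case $q=d$ of Conjecture~\ref{conj:TY}, with no assumption on the sizes or the arithmetic of $c$ and $d$.

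\begin{thm}[Main Result]\label{thm:main}
Let $c\ge1$, $d\ge2$ and $h\ge0$ be integers, and put $N=\binom{c+d-2}{d-1}$.

\noindent{\em (1)} There is a $d$-dimensional Buchsbaum Stanley--Reisner ring $\kk[\Delta]$ of codimension $c$ with a $d$-linear resolution and $\dim_\kk H_\mm^{d-1}(\kk[\Delta])=h$ if and only if $h\le N/d$.

\noindent{\em (2)} If $h\le N/d$ and $(1,h_1,\dots,h_{d-1})$ is an $M$-vector with $h_{d-1}\ge N$, then $(1,h_1,\dots,h_{d-1},-h)$ is the $h$-vector of a $(d-1)$-dimensional Buchsbaum complex with no homology in degrees at most $d-3$.
In particular, Conjecture~\ref{conj:T} holds whenever $h_{d-1}=N$.
\end{thm}

The complex that we construct for $h=\lfloor N/d\rfloor$ does not depend on $\kk$. It also gives the following.

\begin{cor}\label{cor:main}
Let $n>d\ge2$, and consider the $(d-1)$-dimensional complexes on $n$ vertices in which every set of $d-1$ vertices is a face.

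\noindent{\em (1)} The least number of facets of a Buchsbaum complex of this kind is $\bigl\lceil\frac nd\binom{n-2}{d-2}\bigr\rceil$.

\noindent{\em (2)} There is such a complex whose vertex links are all $(d-2)$-dimensional hypertrees on $n-1$ vertices if and only if $d$ divides $\binom{n-2}{d-1}$.
\end{cor}

For $d=2$, a hypertree of dimension $0$ is understood to be a single point, so that (2) describes perfect matchings.

\subsection{Structure of the paper}
Section~\ref{sec:pre} turns the Buchsbaum property into a condition of linear independence on the missing $d$-sets, and introduces the necklaces that index our construction.
In Section~\ref{sec:1} we construct the extremal complexes and prove Theorem~\ref{thm:main}~(1) and Corollary~\ref{cor:main}.
Part (2) of the theorem is deduced in Section~\ref{sec:2}.

\section{Preliminaries}\label{sec:pre}
From now on, $c\ge1$ and $d\ge2$ are fixed, and
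\[n=c+d,\qquad N=\binom{n-2}{d-1},\qquad V=\ZZ/n\ZZ.\]
We often use the identity
\begin{equation}\label{eq:count}
\frac{nN}{d}=\binom{n-1}{d}+\frac Nd.
\end{equation}
Intervals such as $(a,b]$ consist of integers, and $[a]=\{1,\dots,a\}$.

\subsection{Buchsbaum complexes}
We need three standard facts (see \cite[Chapter~5]{BH}, \cite[Chapter~II]{S} or \cite[Section~1]{TY}). Let $\Delta$ have dimension $d-1$.
\begin{itemize}
\item The ring $\kk[\Delta]$ is Buchsbaum if and only if $\rH_i(\lk\sigma)=0$ for all nonempty faces $\sigma$ and all $i<d-|\sigma|-1$. The case $i=-1$ of this condition says that $\Delta$ is pure.
\item If $\kk[\Delta]$ is Buchsbaum, then $\dim H^{i}_\mm(\kk[\Delta])=\dim\rH_{i-1}(\Delta)$ for $i<d$.
\item (Hochster's formula) We have $\beta_{i,j}(\kk[\Delta])=\sum_{|W|=j}\dim\rH_{j-i-1}(\Delta_W)$, where $\Delta_W$ is the subcomplex induced on $W$.
\end{itemize}

\subsection{Locally independent families}
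For a family $\cN$ of $d$-subsets of $V$, let $\Delta(\cN)$ consist of the subsets of $V$ of size at most $d$ that are not in $\cN$.

We identify the augmented chain complex of the simplex on $V$ with the exterior algebra on symbols $\mathbf e_v$ $(v\in V)$, where $\partial\mathbf e_v=1$.
For $\sigma\subset V$ with $|\sigma|\le d-1$, let $Z_\sigma$ be the space of cycles supported on the $(d-|\sigma|)$-subsets of $V\setminus\sigma$, and put $Z=Z_\varnothing$.
Then $\dim Z=\binom{n-1}{d}$ and $\dim Z_{\{v\}}=N$.
Fix an orientation of each $d$-set $F$, and let $F^*\in Z^*$ be the functional that reads the coefficient of $F$.

\begin{dfn}
The family $\cN$ is \emph{locally independent} if, for every $v\in V$, the functionals $F^*$ with $v\in F\in\cN$ are linearly independent.
\end{dfn}

\begin{lem}\label{lem:crit}
{\em (1)} The complex $\Delta(\cN)$ is Buchsbaum of dimension $d-1$ if and only if $\cN$ is locally independent. In this case each vertex lies in at most $N$ members of $\cN$, so $|\cN|\le nN/d$.

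\noindent{\em (2)} The ring $\kk[\Delta(\cN)]$ has a $d$-linear resolution if and only if the $F^*$ with $F\in\cN$ span $Z^*$. In this case $\dim\rH_{d-2}(\Delta(\cN))=|\cN|-\binom{n-1}{d}$.
\end{lem}

\begin{proof}
Let $|\sigma|\le d-1$, and put $s=d-|\sigma|-1$ and $\cN_\sigma=\{F\in\cN:\sigma\subset F\}$.
The link of $\sigma$ is the $s$-skeleton of the simplex on $V\setminus\sigma$ with the facets $F\setminus\sigma$ $(F\in\cN_\sigma)$ removed.
So it has no homology in degrees below $s-1$, and there is an exact sequence
\begin{equation}\label{eq:exact}
0\to\rH_s(\lk\sigma)\to Z_\sigma\to\kk^{\cN_\sigma}\to\rH_{s-1}(\lk\sigma)\to0
\end{equation}
whose middle map reads coefficients.

Keeping the terms of a cycle that contain $\sigma$ and deleting $\sigma$ from them defines a map $Z\to Z_\sigma$.
This map is onto: any $\gamma\in Z_\sigma$ equals $\partial\gamma'$ for a chain $\gamma'$ on $V\setminus\sigma$, and $\partial(\mathbf e_\sigma\wedge\gamma')$ is sent to $\pm\gamma$.
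Hence $\rH_{s-1}(\lk\sigma)=0$ if and only if the $F^*$ with $F\in\cN_\sigma$ are independent.
Since $\cN_\sigma\subset\cN_{\{v\}}$ for $v\in\sigma$, this proves (1).

No nonempty induced subcomplex has homology below degree $d-2$, and its homology in degree $d-1$ embeds in that of $\Delta(\cN)$.
By Hochster's formula, the resolution is $d$-linear if and only if $\rH_{d-1}(\Delta(\cN))=0$.
Now (2) follows from \eqref{eq:exact} for $\sigma=\varnothing$.
\end{proof}

\subsection{Gap vectors and their marks}
A \emph{gap vector} is a $d$-periodic sequence $u=(u_j)_{j\in\ZZ}$ of nonnegative integers with $u_0+\dots+u_{d-1}=c-1$. There are $N$ gap vectors.
The \emph{positions} $x_j$ of $u$ are defined by
\[x_0=0,\qquad x_{j+1}=x_j+u_j+1\quad(j\in\ZZ).\]
Thus $1\le x_1<\dots<x_{d-1}\le n-2$ and $x_{j+d}=x_j+n-1$.
The positions of a gap vector $u'$ are denoted by $x'_j$.

The \emph{rotation} $u^{(i)}$ is given by $u^{(i)}_j=u_{i+j}$, and has positions $x_{i+j}-x_i$.
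The set of rotations of $u$ is its \emph{necklace}.
If the least period of $u$ is $d/e$, we say that $u$ has \emph{order} $e$. The order divides $\gcd(d,c-1)$.

As in the cycle lemma of Dvoretzky and Motzkin \cite{DM}, we single out rotations by a minimization.
For a divisor $\ell$ of $d$, let $\kappa_\ell$ be the even $\ell$-periodic function with $\kappa_\ell(j)=j(\ell-j)$ for $0\le j\le\ell$. Put
\[P_k(u)=\sum_{j=0}^{d-1}\kappa_d(j-k)\,u_j\qquad(k\in\ZZ).\]
An integer $k$ that minimizes $P_k(u)$ is a \emph{mark} of $u$. Clearly $k$ is a mark of $u^{(i)}$ if and only if $k+i$ is a mark of $u$.

\begin{dfn}
Let $\ell$ divide $d$, let $u$ be an $\ell$-periodic gap vector with mark $0$, and let $0<a<\ell$ satisfy $u_a>0$.
Define $u'$ by adding $1$ to the entries $u_j$ with $j\equiv0\pmod\ell$ and subtracting $1$ from those with $j\equiv a\pmod\ell$.
We call $u\to u'$ a \emph{move of level $\ell$ at $a$}. Here $\ell$ need not be the least period of $u$.
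\end{dfn}

\begin{lem}\label{lem:move}
If $u\to u'$ is a move of level $\ell$, then the marks of $u'$ are exactly the multiples of $\ell$. In particular, $u'$ has least period $\ell$.
\end{lem}

\begin{proof}
Put $e=d/\ell$. Expanding for $0\le j\le\ell$ shows that
\begin{equation}\label{eq:kappa}
\sum_{i=0}^{e-1}\kappa_d(j+i\ell)=e\,\kappa_\ell(j)+\text{constant}.
\end{equation}
Hence $P_k(u')-P_k(u)=e(\kappa_\ell(k)-\kappa_\ell(k-a))$. For $0<k<\ell$, this gives
\[P_k(u')-P_0(u')=P_k(u)-P_0(u)+2e\min\{k,a\}\bigl(\ell-\max\{k,a\}\bigr)>0.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (1)}\label{sec:1}
The bulk of this section shows that the bound in Lemma~\ref{lem:crit}~(1) is always attained.

\begin{thm}\label{thm:family}
There is a family of $\lfloor nN/d\rfloor$ subsets of $V$ of size $d$ that is locally independent over every field.
\end{thm}

We first display two outputs of the construction.

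\begin{ex}\label{ex:small}
(1) Let $d=3$ and $n=6$. The necklaces of $(2,0,0)$ and $(1,1,0)$ contribute the six translates of $\{3,4,5\}$ and the six translates of $\{2,4,5\}$.
The link of $0$ in $\Delta(\cN)$ is the path $1,3,4,2,5$.

\noindent(2) Let $d=4$ and $n=11$, so that $N=84$ and $231$ sets are needed.
Each of the $20$ necklaces of order $1$ contributes $11$ translates of one set.
The other two necklaces, those of $(2,1,2,1)$ and $(3,0,3,0)$, contribute only five sets each:
\[t+\{3,5,8,10\}\quad(1\le t\le5),\qquad t+\{4,5,9,10\}\quad(6\le t\le10).\]
The last set is $\{3,5,9,10\}$, which takes one half from each of these two necklaces.
\end{ex}

A \emph{slot} is a pair $(v,u)$ of a vertex and a gap vector. There are $nN$ slots. To a slot we attach the cycle
\[z(v,u)=\bigwedge_{j=1}^{d-1}\bigl(\mathbf e_{v+x_j+1}-\mathbf e_{v+x_j}\bigr)\in Z_{\{v\}}.\]
A \emph{corner of $(v,u)$ of type $\varepsilon\in\{0,1\}^{d-1}$} is a set
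\[F=\{v\}\cup\{v+x_j+\varepsilon_j:1\le j\le d-1\}\]
that has $d$ elements.
The numbers $x_j+\varepsilon_j$ then increase strictly and lie in $[n-1]$, so they are determined by $F$ and $v$.
It follows that, for a $d$-set $F\ni v$, the coefficient of $F\setminus\{v\}$ in $z(v,u)$ is $\pm1$ if $F$ is a corner of $(v,u)$, and is $0$ otherwise.

\begin{dfn}\label{dfn:adm}
Let $\ell$ divide $d$ and let $u$ be $\ell$-periodic.
A corner of $(v,u)$ of type $\varepsilon$ is \emph{admissible of level $\ell$} if $u$ has marks $0\le k\le k'\le d-1$ such that
\begin{itemize}
\item $\varepsilon_j=0$ for $j\le k$ and $\varepsilon_j=1$ for $j>k'$;
\item $\ell$ divides $k'-k$, and $(\varepsilon_{k+1},\dots,\varepsilon_{k'})$ is a concatenation of copies of one monotone word of length $\ell$.
\end{itemize}
The second condition is empty when $k=k'$.
A $d$-set $F$ \emph{serves} a set of $d$ slots if these slots have distinct vertices and $F$ is an admissible corner, of some level, of each of them.
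\end{dfn}

We will order the slots at a vertex so that admissible corners form a triangular system.
For $0\le k\le d-1$, put
\[Q_k(u)=P_k(u)-\sum_{j=1}^{d-1}(2j-d)x_j,\qquad W(u)=\min_{0\le k\le d-1}Q_k(u).\]
The minimum is attained exactly at the marks.
As an affine function of $x_1,\dots,x_{d-1}$, the number $P_k(u)$ has coefficient $\kappa_d(j-1-k)-\kappa_d(j-k)$ at $x_j$.
This coefficient is $2j-2k+d-1$ for $j\le k$, and $2j-2k-d-1$ for $j>k$. Therefore
\begin{equation}\label{eq:Q}
Q_k(u)=(2d-2k-1)\sum_{j=1}^{k}x_j-(2k+1)\sum_{j=k+1}^{d-1}x_j+C_k,
\end{equation}
where $C_k$ does not depend on $u$.

\begin{lem}\label{lem:order}
Let $F$ be an admissible corner of $(v,u)$ of level $\ell$, and suppose that $F$ is also a corner of $(v,u')$ with $u'\ne u$.
Then $W(u')\le W(u)$. If equality holds, then the least period of $u'$ is greater than $\ell$.
\end{lem}

\begin{proof}
Let $k,k',\varepsilon$ be as in Definition~\ref{dfn:adm}.
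For $1\le j\le d-1$ we have $x_j+\varepsilon_j-x'_j\in\{0,1\}$. Thus $x'_j\le x_j$ for $j\le k$, and $x'_j\ge x_j$ for $j>k'$.
By \eqref{eq:Q}, there is a convex combination $\Theta$ of $Q_k$ and $Q_{k'}$ whose coefficient at $x_j$ is positive for $j\le k$, zero for $k<j\le k'$, and negative for $j>k'$.
Since $k$ and $k'$ are marks of $u$,
\[W(u')\le\Theta(u')\le\Theta(u)=W(u).\]

Suppose that equality holds. Then $x'_j=x_j$ for all $j\in(k'-d,k]$, because $x'_j-x_j$ is $d$-periodic and vanishes at $j=0$. As $u'\ne u$, we have $k<k'$.
The length of $(k'-d,k]$ is a positive multiple of $\ell$, so this interval contains $I=(k-\ell,k]$.

Assume for a contradiction that the least period $\ell'$ of $u'$ is at most $\ell$. The sequences
\[y_j=x_j-\frac{j(n-1)}d,\qquad y'_j=x'_j-\frac{j(n-1)}d\]
have periods $\ell$ and $\ell'$ respectively, and they agree on $I$.
Let $\eta:\ZZ\to\{0,1\}$ be the $\ell$-periodic sequence that agrees with $\varepsilon$ on $(k,k']$. It is monotone on $I$.
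We have $y_j+\eta_j-y'_j\in\{0,1\}$ both on $(k'-d,k]$ and on $(k,k']$, hence for all $j\in\ZZ$.
Let $\ell_0=\gcd(\ell,\ell')$, and let $C$ be a residue class modulo $\ell_0$. By the Chinese remainder theorem,
\[y_i+\eta_i-y'_j\in\{0,1\}\qquad\text{for all }i,j\in C.\]

We claim that $y'$ is constant on $C$.
If it is not, then $\ell'\ne\ell$, so $\ell\ge\ell'+\ell_0$.
Moreover, $y'$ takes exactly two values on $C$, and $y_i+\eta_i$ equals the larger one for every $i\in C$.
Since $y'=y$ on $I$ and $\eta$ is monotone there, $y'$ is monotone on $C\cap I$.
The least element $i$ of $C\cap I$ satisfies $i+\ell'\in I$, and $y'_i=y'_{i+\ell'}$.
Hence $y'$ is constant on $C\cap[i,i+\ell']$, and so on $C$. This contradiction proves the claim.

Thus $y'-y$ is $\ell$-periodic. It vanishes on $I$, so $u'=u$, a contradiction.
\end{proof}

\begin{prop}\label{prop:serve}
If $F_1,\dots,F_s$ serve pairwise disjoint sets of slots, then they are distinct, and $\{F_1,\dots,F_s\}$ is locally independent over every field.
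\end{prop}

\begin{proof}
Fix $v\in V$. For each index $i$ with $v\in F_i$, exactly one slot $(v,u^i)$ at $v$ belongs to the set served by $F_i$. Let $F_i$ be admissible for it of level $\ell_i$.
Order these indices by increasing $W(u^i)$, and break ties by decreasing $\ell_i$.
The $u^i$ are distinct, and $u^i$ is $\ell_i$-periodic.
By Lemma~\ref{lem:order}, if $F_i$ is a corner of $(v,u^j)$ with $j\ne i$, then $j$ precedes $i$.
So the matrix of coefficients of the sets $F_i\setminus\{v\}$ in the cycles $z(v,u^j)$ is triangular with diagonal entries $\pm1$.
Since $Z\to Z_{\{v\}}$ is onto, the $F_i^*$ with $v\in F_i$ are linearly independent. In particular, these $F_i$ are distinct.
\end{proof}

It remains to serve all but fewer than $d$ of the slots. For a gap vector $u$, a vertex $t$ and an integer $r\ge0$, define the \emph{segment}
\[S(u,t,r)=\{(t+x_j,\,u^{(j)}):1\le j\le r\}.\]

\begin{lem}\label{lem:seg}
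Let $u$ be a gap vector with mark $0$, and let $t\in V$.

\noindent{\em (1)} Let $\ell$ be the least period of $u$. The slots $(t+x_j,u^{(j)})$ with $1\le j\le n\ell$ are distinct, and they are all the slots whose gap vector lies in the necklace of $u$.
If $\ell$ divides $b$, then those with $b<j\le b+r$ form the segment $S(u,t+x_b,r)$.

\noindent{\em (2)} The set $t+\{x_1,\dots,x_d\}$ serves $S(u,t,d)$.

\noindent{\em (3)} Let $u\to u'$ be a move of level $\ell$, and let $0<r<d$ be a multiple of $\ell$.
Then the set $t+\{x_1,\dots,x_r,x'_{r+1},\dots,x'_d\}$ serves $S(u,t,r)\cup S(u',t+x_r,d-r)$.
\end{lem}

\begin{proof}
(1) We have $x_{j+\ell}=x_j+x_\ell$. The number $x_\ell$ divides $n-1$, so it is a unit modulo $n$. Both assertions follow.

(2) Let $1\le i\le d$. Since $x_j+n=x_{j+d}+1$, the set is the corner of $(t+x_i,u^{(i)})$ with $\varepsilon_j=0$ for $j\le d-i$ and $\varepsilon_j=1$ for $j>d-i$.
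As $d-i$ is a mark of $u^{(i)}$, this corner is admissible of level $d$ with $k=k'=d-i$.

(3) Let the move be at $a$. Then $x'_j=x_j+\eta_j$, where $\eta_j=1$ if $j$ is congruent modulo $\ell$ to one of $1,\dots,a$, and $\eta_j=0$ otherwise.
In particular $x'_r=x_r$, so the second segment consists of the slots $(t+x'_i,u'^{(i)})$ with $r<i\le d$.

Put $f_j=x_j$ on $(0,r]$, $f_j=x'_j$ on $(r,d]$, and $f_{j+d}=f_j+n$. This sequence increases strictly, so our set has $d$ elements. Moreover,
\[
f_j-x_j=\begin{cases}0&\text{on }(0,r],\\ \eta_j&\text{on }(r,d],\\ 1&\text{on }(d,d+r],\end{cases}
\qquad
f_j-x'_j=\begin{cases}0&\text{on }(r,d],\\ 1-\eta_j&\text{on }(d,d+r],\\ 1&\text{on }(d+r,2d].\end{cases}
\]
All multiples of $\ell$ are marks of both $u$ and $u'$, and $\eta$ is monotone on $(0,\ell]$.
For $1\le i\le r$, the first formula therefore shows that the set is an admissible corner of $(t+x_i,u^{(i)})$ of level $\ell$, with $(k,k')=(r-i,d-i)$.
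For $r<i\le d$, the second formula shows the same for $(t+x'_i,u'^{(i)})$, with $(k,k')=(d-i,d+r-i)$.
\end{proof}

A necklace of order $1$ has $nd$ slots, and parts (1) and (2) serve all of them. This already proves Theorem~\ref{thm:family} when $\gcd(d,c-1)=1$.
A necklace of order $e>1$ leaves $d/e$ slots over.
We use part (3) to collect these remainders along a spanning tree, in the spirit of the cycle joining method for de Bruijn sequences (see \cite{F}).

Choose a representative with mark $0$ in each necklace, and let $\cP$ be the set of representatives of order greater than $1$.
By Lemma~\ref{lem:move}, the result of a move is always the representative of its necklace.
Suppose that a rooted tree on $\cP$ is given.
For a vertex $u$ other than the root, let $L(u)$ be the total number of slots of the necklaces of $u$ and its descendants. Define $r(u),\bar r(u)\in\{0,\dots,d-1\}$ by
\[r(u)\equiv L(u),\qquad \bar r(u)\equiv-L(u)\pmod d.\]
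At the root, put $r(u)=0$.

\begin{prop}\label{prop:tree}
Let $c\ge2$ and $g=\gcd(d,c-1)>1$. There is a rooted tree on $\cP$, each of whose edges is a move in one of its two directions, with the following properties.
\begin{enumerate}
\item[(T1)] The level of the edge between $u$ and its parent divides the least periods of $u$ and of all its descendants.
\item[(T2)] If $u$ has least period $\ell$, then $r(u)+\sum_{u'}\bar r(u')\le n\ell$, where $u'$ runs over the children of $u$.
\end{enumerate}
\end{prop}

\begin{proof}
For a divisor $e$ of $g$, put $\ell_e=d/e$ and $b_e=(c-1)/e\ge g/e$.
Let $w_e$ be the gap vector with entry $b_e$ at the multiples of $\ell_e$ and $0$ elsewhere.
It has order $e$, and by \eqref{eq:kappa} it is the representative of its necklace. The root will be $w_g$.

Each edge at $u$ contributes less than $d$ to the left side of (T2), and $d(\ell_e+b_e)=(n-1)\ell_e$. Hence
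\begin{equation}\label{eq:deg}
\text{(T2) holds at every vertex of order $e$ and degree at most $\ell_e+b_e$.}
\end{equation}
Let $p_1<\dots<p_\omega$ be the prime divisors of $g$, and put $E_i=g/p_i$.
For a divisor $e$ of $g$ with $1<e<g$, let $\iota(e)$ be the index $i$ for which $p_i$ is the largest prime divisor of $g/e$.

\smallskip
\noindent\emph{Step 1: reserved paths.}
These paths are needed only to secure (T2) at the root, and there are none if $\omega\le2$.
Let $\omega\ge3$. Put $e_i=p_{\omega-1}$ for $i\le\omega-2$, and $e_{\omega-1}=p_{\omega-2}$.
For $i<\omega$, the quotient $E_i/e_i$ is an integer divisible by $p_\omega$, and $\iota(e_i)=\omega$.
Since $p_{\omega-1}\ge2\omega-3$,
\begin{equation}\label{eq:sum}
\sum_{i<\omega}\frac1{e_i}=\frac{\omega-2}{p_{\omega-1}}+\frac1{p_{\omega-2}}<1.
\end{equation}

For $i<\omega$, let $L_i$ be the number of slots whose gap vector has an order $e$ with $1<e<g$ and $\iota(e)=i$.
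Choose $0\le\tau_i<e_i$ so that the least nonnegative residue of $-L_i-\tau_id/e_i$ modulo $d$ is less than $d/e_i$.
Starting from $w_{E_i}$, make $\tau_i$ successive moves of level $\ell_{e_i}$, at
\[a=\ell_{E_i},\ 2\ell_{E_i},\ \dots,\ \tau_i\ell_{E_i}.\]
These values are less than $\ell_{e_i}$ because $\tau_i<p_\omega\le E_i/e_i$.
Call the $\tau_i$ resulting vectors \emph{reserved}; they form the $i$-th \emph{reserved path}. By Lemma~\ref{lem:move} they have order $e_i$.

Since $b_{E_i}\ge2$, these moves create no new zero entries. So each vector of the $i$-th path has exactly $E_i/e_i\ge p_\omega$ nonzero entries in a least period.
Consequently the reserved paths are disjoint, and they contain no $w_e$.
The vectors of one path have distinct entries at index $0$.

\smallskip
\noindent\emph{Step 2: a tree for each order.}
Let $e>1$ divide $g$, and let $u\ne w_e$ be an unreserved representative of order $e$.
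Then $u$ admits a move of level $\ell_e$. We claim that it admits one with an unreserved result.
Indeed, if some result is reserved, then $u$ has at least $p_\omega-1$ nonzero entries $u_a$ with $0<a<\ell_e$.
The corresponding moves have distinct results with the same entry at index $0$.
At most $\omega-2$ reserved paths have order $e$, and each contains at most one of these results. As $\omega-2<p_\omega-1$, the claim follows.

Choose such a move for every $u$. A move increases the entry at index $0$, so the chosen moves form a tree $T_e$ on the unreserved representatives of order $e$.
A move of level $\ell_e$ is determined by its result and by $a$.
Thus all degrees in $T_e$ are at most $\ell_e$, and the degree of $w_e$ is at most $\ell_e-1$.

\smallskip
\noindent\emph{Step 3: joining the trees.}
Let $e$ divide $g$ with $1<e<g$, and let $p$ be the least prime divisor of $g/e$.
Apply to $w_{ep}$ the move of level $\ell_e$ at $\ell_{ep}$.
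The result has order $e$ and at most $p$ nonzero entries in a least period.
It is unreserved, since $e=e_i$ implies $p\le p_i<p_\omega$.
Add this move as an edge between $w_{ep}$ and $T_e$.

The edges of Steps 1--3 form a tree on $\cP$, which we root at $w_g$.
By construction, every vertex separated from the root by an edge of level $\ell_e$ has order dividing $e$. This is (T1).

\smallskip
\noindent\emph{Step 4: verification of {\em (T2)}.}
A reserved vertex has degree at most $2$, and an unreserved vertex of order $e$ other than $w_e$ has degree at most $\ell_e+1$. So \eqref{eq:deg} applies to them.

Next let $1<e<g$. The edges of Step 3 from $w_e$ to trees of smaller order correspond to distinct primes $p\le g/e$, so there are at most $b_e-1$ of them.
In addition, $w_e$ meets at most $\ell_e-1$ edges of $T_e$, at most one edge to a tree of larger order, and at most one reserved path. Hence \eqref{eq:deg} applies again.

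The root meets at most $\ell_g-1$ edges of $T_g$, and one edge to $T_{E_i}$ for each $i$ with $E_i>1$.
If $\omega\le2$, then \eqref{eq:deg} applies.
Let $\omega\ge3$ and $i<\omega$. The branch containing $T_{E_i}$ consists of the $i$-th reserved path and all representatives whose order $e$ has $\iota(e)=i$; none of the latter is reserved.
This branch has $L_i+\tau_ind/e_i$ slots. Since $n\equiv1\pmod{e_i}$, that number is congruent to $L_i+\tau_id/e_i$ modulo $d$.
By the choice of $\tau_i$, the branch contributes less than $d/e_i$ to the sum in (T2).
The branch containing $T_{E_\omega}$ contributes less than $d$.
By \eqref{eq:sum}, the whole sum is less than $(\ell_g-1)d+2d\le(\ell_g+b_g)d<n\ell_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
If $c=1$, then $\lfloor nN/d\rfloor=1$, and any single $d$-set will do. Let $c\ge2$.
By Lemma~\ref{lem:seg}~(1) and (2), the slots of each necklace of order $1$ split into $n$ segments of length $d$, each of which is served.
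If $\gcd(d,c-1)=1$, there are no other slots.

Otherwise take the tree of Proposition~\ref{prop:tree} and treat its vertices in turn, parents before children.
At a vertex $u$ of least period $\ell$, choose $t\in V$ as specified below, and cut the list $(t+x_j,u^{(j)})_{1\le j\le n\ell}$ into consecutive pieces:
\begin{itemize}
\item first, a piece of length $r(u)$;
\item then a piece of length $\bar r(u')$ for each child $u'$;
\item then as many pieces of length $d$ as possible.
\end{itemize}
There is room for the pieces of the first two kinds by (T2).
By (T1), the length of each of them is a multiple of the level of the corresponding edge, and this level is a multiple of $\ell$.
So all pieces are segments, by Lemma~\ref{lem:seg}~(1).
If $u$ is not the root, then
\[n\ell-r(u)-\sum_{u'}\bar r(u')\equiv n\ell-L(u)+\sum_{u'}L(u')=0\pmod d,\]
and no slot is left over. At the root, fewer than $d$ slots are left over.

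The pieces of length $d$ are served by Lemma~\ref{lem:seg}~(2).
If $r(u)=0$, choose $t$ arbitrarily.
If $r(u)>0$, then the parent of $u$ has already set aside a segment of length $d-r(u)$ for $u$.
In Lemma~\ref{lem:seg}~(3), the vertex parameter of either segment may be prescribed, and it determines that of the other.
So, whichever direction the move has, we can choose $t$ so that the first piece of $u$ and the segment of its parent are served together by one set.

In this way all but fewer than $d$ of the $nN$ slots are partitioned into served sets of size $d$. There are $\lfloor nN/d\rfloor$ of them, and Proposition~\ref{prop:serve} completes the proof.
\end{proof}

The passage from the largest value of $h$ to the smaller ones is due to Terai and Yoshida \cite[Section~5]{TY}. In our notation it is short, so we include it.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
A complex as in the statement has the form $\Delta(\cN)$. So Lemma~\ref{lem:crit} and \eqref{eq:count} give $h=|\cN|-\binom{n-1}d\le N/d$.

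Conversely, let $\cN$ be the family of Theorem~\ref{thm:family}.
The functionals $F^*$ with $F\in\cN$ span $Z^*$.
Otherwise we could add a $d$-set whose functional lies outside their span, and obtain a locally independent family with more than $nN/d$ members.
Hence $\cN$ contains $\binom{n-1}d$ sets whose functionals form a basis of $Z^*$, and by \eqref{eq:count} it has $\lfloor N/d\rfloor$ further members.
Let $\cN'$ consist of the basis and $h$ further members.
By Lemma~\ref{lem:crit}, the ring $\kk[\Delta(\cN')]$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:crit} and Theorem~\ref{thm:family}, the least number of facets is $\binom nd-\lfloor nN/d\rfloor$. This equals the number in (1), because $\binom nd=\frac nd\bigl(N+\binom{n-2}{d-2}\bigr)$.

By \eqref{eq:exact}, all vertex links of $\Delta(\cN)$ are hypertrees if and only if $\cN$ is locally independent and $d|\cN|=nN$.
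By Theorem~\ref{thm:family} and \eqref{eq:count}, such a family exists if and only if $d$ divides $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (2)}\label{sec:2}
We substitute the complex of Section~\ref{sec:1} for the first part of a shelling.
The shelling comes from the construction of Bj\"orner, Frankl and Stanley \cite{BFS}, which we recall in the form we need. We now label the vertices by positive integers.

\begin{lem}[{cf.~\cite{BFS}}]\label{lem:shell}
Let $(1,h_1,\dots,h_{d-1})$ be an $M$-vector with $h_{d-1}\ge N$.
There is a $(d-1)$-dimensional complex $\Sigma$ with $h$-vector $(1,h_1,\dots,h_{d-1},0)$ and a shelling of $\Sigma$ which begins with the $d$-subsets of $[n]$ containing $1$. No other facet of $\Sigma$ lies in $[n]$.
\end{lem}

\begin{proof}
To a monomial $X_{a_1}\cdots X_{a_i}$ with $1\le a_1\le\dots\le a_i$ and $i\le d-1$, attach the sets
\[R=\{d-i+a_j+j:1\le j\le i\},\qquad F=[d-i]\cup R.\]
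In each degree $i$, take the first $h_i$ monomials in the colexicographic order of the sets $R$.
By Macaulay's theorem they form an order ideal. Let $\Sigma$ be generated by the corresponding sets $F$.

Lowering an element of $F$ by $1$, to a positive integer outside $F$, either gives an earlier monomial of the same degree or divides the monomial by $X_1$. Hence $\Sigma$ is shifted.
Order its facets colexicographically.
For $v\in R$, the set $F\setminus\{v\}$ lies in the earlier facet $(F\setminus\{v\})\cup\{d-i+1\}$, while $F$ is the first $d$-set containing $R$.
So this order is a shelling in which $R$ is the minimal new face of $F$, and the $h$-vector is as stated.

The facets contained in $[n]$ come first, and they correspond to the chosen monomials in $X_1,\dots,X_c$.
Since $h_{d-1}\ge N$, all monomials of degree at most $d-1$ in these variables are chosen. They give exactly the $d$-subsets of $[n]$ containing $1$.
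\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Take $\Sigma$ from Lemma~\ref{lem:shell}, and let $\Sigma_0$ be generated by its facets in $[n]$.
Let $\Delta$ be the complex on $[n]$ constructed in part (1).
Both $\Delta$ and $\Sigma_0$ contain all subsets of $[n]$ of size at most $d-1$, and $\Delta$ has $h$ fewer facets.
So their $h$-vectors agree, except that $h_d(\Delta)=-h$ and $h_d(\Sigma_0)=0$.

Attach the remaining facets of $\Sigma$ to $\Delta$ in the order of the shelling.
Such a facet $F$ has the same new faces as before, namely those containing $R$, where $1\le|R|\le d-1$.
Thus it increases $h_{|R|}$ by $1$, and the final $h$-vector is $(1,h_1,\dots,h_{d-1},-h)$.
Since $R\ne F$, the facet is attached along a cone, and the homology does not change.

Each step also preserves the Buchsbaum property. Let $\sigma$ be a nonempty subset of $F$.
If $\sigma\supset R$, then its link is the full simplex on $F\setminus\sigma$.
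Otherwise that simplex is attached to the link of $\sigma$ along a ball or a sphere of dimension $d-|\sigma|-2$.
By the Mayer--Vietoris sequence, this creates no homology in degrees below $d-|\sigma|-1$.

Finally, let $h_{d-1}=N$. We have realized every value $-N/d\le h_d\le0$, and the positive values allowed by Conjecture~\ref{conj:T} are realized by Cohen--Macaulay complexes, by Stanley's theorem. The necessity of the conditions is proved in \cite{T}.
\end{proof}

We close by noting what is not proved here.
We make no claim about Conjecture~\ref{conj:TY} for $q<d$.
For Conjecture~\ref{conj:T}, let $c$ be the largest integer with $N\le h_{d-1}$; our results do not reach the integers $h_d$ with $-h_{d-1}/d\le h_d<-N/d$.
The construction of Section~\ref{sec:1} relies on rotating the vertex set, and so on the completeness of the $(d-2)$-skeleton.
For the remaining values one has to work with incomplete skeleta, which in general have no such symmetry.

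\end{document}
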